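\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Om}{\Omega}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\fin}{\hfill$\Box$\medskip}

\title{Existence of solutions and formation of current sheets\\ for a compressible model of magnetic relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\subsubsection*{Abstract}
We study the pressureless viscous model of magnetic relaxation of Bajer and Moffatt, for planar fields and without resistivity. Its rigorous theory has so far been confined to fields of one variable. We work on the torus and in multiply connected domains, with no symmetry or smallness assumption.

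Although smooth solutions can collapse in finite time, every field of finite energy generates a global weak solution, which satisfies the energy equality. On the torus the vanishing resistivity limit is strong and has no anomalous dissipation.

For large times, the Maxwell stress of every weak solution approaches the holomorphic quadratic differentials in $L^1$. On the torus it converges, and the field converges weakly to a shear field. Under an explicit condition on the topology of the initial field, the current becomes singular, as predicted by Syrovatskii and Parker.

\section{Introduction}
\subsection{Derivation of the model}
Magnetic relaxation was proposed by Arnold \cite{Ar} and Moffatt \cite{Mo85} as a way to produce an equilibrium whose field lines have a prescribed topology. A perfectly conducting fluid carries the field lines with it, while viscosity removes energy, so one expects the field to settle down. Syrovatskii \cite{Sy} and Parker \cite{Pa} predicted that the final state is in general not smooth, and that its current concentrates on sheets.

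A compressible plasma of density $\rho$, velocity $u$, magnetic field $B$ and resistivity $\nu$ obeys, in suitable units:
$$
\begin{cases}
\p_t\rho+\dv(\rho u)=0,\\
\rho(\p_tu+u\cdot\n u)+\n P(\rho)=\Delta u+\curl B\times B,\\
\p_tB=\curl(u\times B)+\nu\Delta B,\qquad \dv B=0.
\end{cases}
$$
In a very tenuous plasma, inertia and gas pressure are negligible compared with the magnetic force. The left-hand side of the second equation is then dropped, and the density decouples. This is the low-$\beta$ regime of Bajer and Moffatt \cite{BM,Mo15}. We take the viscous force to be $\Delta u$, as in the derivation given in \cite{CSV}. Except in Theorem \ref{th2}, we take $\nu=0$.

\subsection{The case of planar fields}
From now on $u$ and $B$ are vector fields on $\Om$. Here $\Om$ is either $\T^2=\R^2/\mathbb{Z}^2$, or a smooth bounded connected open subset of $\R^2$ with at least three boundary components. We write $a^\perp=(-a_2,a_1)$, $a\wedge b=a_1b_2-a_2b_1$ and $(\n u)_{ij}=\p_ju_i$. The current is $J=\curl B$, and $\|\cdot\|_p$ is the norm of $L^p(\Om)$.

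By a \emph{stress} we mean a field of traceless symmetric matrices, with the Euclidean product $A:A'$. The viscous stress and the Maxwell stress are
$$S(u)=\n u+\n u^T-(\dv u)I,\qquad \sigma(B)=B\otimes B-\tfrac12|B|^2I.$$
They satisfy $\dv S(u)=\Delta u$, $\dv\sigma(B)=JB^\perp$ and
\begin{equation}\label{alg}
|B|^2=\sqrt2\,|\sigma(B)|,\qquad B\otimes B=\sigma(B)+\tfrac1{\sqrt2}|\sigma(B)|\,I.
\end{equation}
The model becomes:
$$
\begin{cases}
\p_tB+\n^\perp(u\wedge B)=0,\qquad \dv B=0,\\
\dv\big(S(u)+\sigma(B)\big)=0,\\
B_{|t=0}=B_0.
\end{cases}\leqno{(MR)}
$$
The first equation also reads $\p_tB+u\cdot\n B=B\cdot\n u-B\dv u$. The walls are perfectly conducting and frictionless:
$$B\cdot n=0,\qquad u\cdot n=0,\qquad S(u)n\cdot n^\perp=0\quad\mbox{on }\p\Om.$$
Accordingly, $\cH$ is the space of divergence free fields of $L^2(\Om)$ tangent to $\p\Om$, and $V$ is the space of fields of $H^1(\Om)$ tangent to $\p\Om$. On the torus, $V$ consists of the $H^1$ fields with zero mean.

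\subsection{A priori estimates}
Let $Q$ be the space of square integrable stresses orthogonal to $S(V)$, and let $\cP$ be the orthogonal projection onto $Q$. In weak form, the second equation of $(MR)$ and its boundary condition say that $S(u)+\sigma(B)\in Q$.

A stress $A$ is divergence free exactly when $A_{11}-iA_{12}$ is holomorphic. Thus $Q$ is the space of holomorphic quadratic differentials which are real along $\p\Om$. It is finite dimensional and its elements are smooth (Lemma \ref{stokes}). On the torus it consists of the constants. The balance of forces therefore takes the form
\begin{equation}\label{local}
S(u)=\Phi-\sigma(B),\qquad \Phi=\cP\sigma(B),\qquad \|\Phi\|_{C^1}\le C\|B\|_2^2 .
\end{equation}
For a smooth solution we deduce
\begin{equation}\label{logistic}
\p_t|B|^2+\dv(|B|^2u)=\sigma(B):S(u)=\sigma(B):\Phi-\tfrac12|B|^4,
\end{equation}
and, with $\cE(t)=\|B(t)\|_2^2$,
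\begin{equation}\label{energy}
\cE(t)+\int_0^t\|S(u)\|_2^2\,ds=\cE(0).
\end{equation}
Two facts follow. First, $B$ is bounded in $L^4$ of space and time on bounded time intervals. Second, the energy density is a subsolution of the continuity equation with a \emph{bounded} growth rate, although $\n u$ is only square integrable. These two facts replace the missing compactness.

\section{Mathematical results}
Relaxation raises two questions: whether the evolution exists for all time, and what it converges to.

Most of the mathematical work concerns the incompressible law $(-\Delta)^\alpha u+\n p=B\cdot\n B$. For $\alpha=0$, Brenier \cite{Br} constructed planar dissipative solutions, a notion weaker than that of distributional solution. Beekie, Friedlander and Vicol \cite{BFV} proved global regularity and decay of the velocity for $\alpha>\frac d2+1$. Bae, Kwon and Shin \cite{BKS} and Tan \cite{Tan} reached the endpoint $\alpha=\frac d2+1$ and rougher data. For the Stokes law $\alpha=1$, the existence of global weak solutions, even in the plane, and the convergence of the field are recorded as open in \cite{CSV}. For the full compressible equations without resistivity, large weak solutions were obtained by Li and Sun \cite{LS} when the field is orthogonal to the plane of the motion, in which case it acts as a pressure.

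The low-$\beta$ model has been studied numerically and asymptotically in \cite{BM,Mo15,MM}. The closest rigorous work is that of Cobb, S\'anchez-Sim\'on del Pino and Vel\'azquez \cite{CSV}. For fields of one variable they prove global existence and the convergence of $|B|$ to a constant, using the damping which appears in \eqref{logistic}. Kim \cite{Kim} treats a compressible Darcy law, also in one variable. We know of no global result for $(MR)$ with large fields of two variables. For such fields the magnetic tension is present and the velocity is a nonlocal function of the field.

For a stress $A\in L^2$, we denote by $KA$ the unique $u\in V$ such that $S(u)=\cP A-A$.

\begin{definition}
A weak solution of $(MR)$ is a weakly continuous map $B:\R_+\to\cH$, belonging to $L^4((0,T)\times\Om)$ for all $T$, such that, with $u=K\sigma(B)$,
\begin{equation}\label{weak}
\int_\Om B(t)\cdot\varphi=\int_\Om B_0\cdot\varphi+\int_0^t\!\!\int_\Om(u\wedge B)\curl\varphi
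\end{equation}
for all $t\ge0$ and all $\varphi\in C^\infty(\overline\Om)^2$.
\end{definition}

\begin{definition}
Let $B_0\in\cH$ be smooth. Its orbit is the set of the fields
$$f_*B_0=\big((\det\n f)^{-1}\n f\,B_0\big)\circ f^{-1},$$
where $f$ is a diffeomorphism of $\overline\Om$ isotopic to the identity. The closure of the orbit for the norm of $L^2$ is denoted by $\cA(B_0)$.
\end{definition}

The first two theorems concern existence for {\it large} data.

\begin{theorem}\label{th1}
Let $B_0\in\cH$.
\begin{enumerate}
\item $(MR)$ has a global weak solution. If $B_0$ is smooth, it can be chosen so that $B(t)\in\cA(B_0)$ for all $t\ge0$.
\item Every weak solution belongs to $C(\R_+;L^2)$ and satisfies \eqref{energy}. It coincides with the smooth solution having the same data as long as the latter exists.
\item A sequence of weak solutions whose data converge in $L^2$ has a subsequence which converges to a weak solution in $C([0,T];L^2)$ for all $T$.
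\end{enumerate}
\end{theorem}

\begin{theorem}\label{th2}
Let $\Om=\T^2$, and let $B_0^\nu\in\cH$ be smooth fields converging in $L^2$ to $B_0$ as $\nu\to0$. The system
$$\p_tB+\n^\perp(u\wedge B)=\nu\Delta B,\qquad u=K\sigma(B),\qquad B_{|t=0}=B_0^\nu$$
has a global smooth solution $B^\nu$. Every sequence $\nu\to0$ has a subsequence along which $B^\nu$ converges to a weak solution of $(MR)$ in $C([0,T];L^2)$ for all $T$. Moreover
$$\lim_{\nu\to0}\ \nu\int_0^T\|\n B^\nu\|_2^2\,dt=0.$$
\end{theorem}

Weak solutions cannot be avoided, in contrast with the case of one variable.

\begin{proposition}\label{pinch}
Let $B_0=\beta_0(r)e_\theta$, in polar coordinates, be a smooth nonzero field supported in a disc contained in $\Om$. Then the smooth solution of $(MR)$ has a finite lifespan.
\end{proposition}

The next three theorems concern {\it large times}. The first two apply to every weak solution.

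\begin{theorem}\label{th3}
Let $B$ be a weak solution.
\begin{enumerate}
\item We have $\|\sigma(B(t))-\cP\sigma(B(t))\|_1\to0$ as $t\to\infty$. Hence every sequence $t_k\to\infty$ has a subsequence along which $\sigma(B(t_k))$ converges in $L^1$ to some $\Phi_\infty\in Q$, called a limit stress.
\item If $J(t_k)$ is bounded in the space of measures on $\Om$, a subsequence of $B(t_k)$ converges in $L^2$ to a steady solution $B_\infty$. Either $B_\infty=0$, or, away from the isolated zeros of $\sigma(B_\infty)$, the current of $B_\infty$ is carried by a locally finite family of analytic field lines across which $B_\infty$ changes sign. We call these lines current sheets.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th4}
Let $B$ be a weak solution on $\T^2$. There exist $b\in\R^2$ and a function $s$ with $|s|\le1$ and $b\cdot\n s=0$ such that, as $t\to\infty$,
$$B(t)\otimes B(t)\to b\otimes b\ \mbox{ in }L^1,\qquad B(t)\rightharpoonup s\,b\ \mbox{ weakly in }L^2.$$
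Moreover, either $B(t)$ converges strongly in $L^2$, or the total variation of $J(t)$ tends to infinity.
\end{theorem}

To detect the sheets we use the heights of the theory of quadratic differentials \cite{St}.

\begin{definition}
A curve is admissible if it is smooth and immersed, and is either a closed curve of $\Om$ or an arc meeting $\p\Om$ only at its two ends, transversally. Let $\gamma$ be a homotopy class of admissible curves, the ends being free to move along $\p\Om$. The height of a continuous field $B$ is
$$h_\gamma(B)=\inf_{c\in\gamma}\int|B(c(\tau))\wedge c'(\tau)|\,d\tau.$$
The integrand depends only on $\sigma(B)$, so $h_\gamma(\Phi)$ is also defined for $\Phi\in Q$.
\end{definition}

Since $f_*B(f(x))\wedge\n f(x)v=B(x)\wedge v$, heights are constant on each orbit. The \emph{potential part} $H$ of $B_0$ is its orthogonal projection onto the curl free fields of $\cH$. These fields are smooth.

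\begin{theorem}\label{th5}
Let $B_0$ be smooth, and let $B$ be a weak solution with values in $\cA(B_0)$. Every limit stress satisfies $h_\gamma(\Phi_\infty)\ge h_\gamma(B_0)$ for all $\gamma$. Suppose in addition that
$$h_\gamma(B_0)>h_\gamma(H)\quad\mbox{for some class }\gamma.\leqno{(S)}$$
Then every strong limit point of $B(t)$ with a current of finite total variation has at least one current sheet. Moreover, no sequence $J(t_k)$ with $t_k\to\infty$ is uniformly integrable. In particular,
$$\|J(t)\|_p\to\infty\quad\mbox{for every }p>1.$$
\end{theorem}

\begin{remark}\rm
Condition $(S)$ contains the collapse of an X-point. Let $\Om$ have two holes and let $B_0=\n^\perp\psi_0$, with $\psi_0=0$ on the outer wall, $\psi_0=1$ on the holes and $0<\psi_0<1$ in $\Om$. Suppose that the only critical point of $\psi_0$ in $\overline\Om$ is a nondegenerate saddle, at level $\ell$. The harmonic function with the same boundary values is of the same type, with a saddle at some level $\ell_H$.

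The set $\{\psi_0=\ell\}$ is a figure eight around the holes. Hence $h_\gamma(B_0)\ge2(1-\ell)$ for the arcs which join the holes, and $h_\gamma(B_0)\ge2\ell$ for the arcs which separate them. The two gradient lines through the harmonic saddle are arcs of these two kinds, and along them the integrals for $H$ equal $2(1-\ell_H)$ and $2\ell_H$. So $(S)$ holds whenever $\ell\ne\ell_H$.
\end{remark}

\begin{remark}\rm
We do not prove that weak solutions are unique, nor that the limit stress is unique in a bounded domain. Strong convergence of $B$ itself is obtained only under a bound on the current: we do not exclude that the sheets accumulate in finer and finer layers. The proofs rest on \eqref{local}, and do not cover an additional viscous term $\n\dv u$, a gas pressure, or the incompressible model.
\end{remark}

Let us indicate the origin of the tools. Identity \eqref{local} plays for the shear the role of the effective viscous flux of P.-L. Lions \cite{Li2}. The propagation of a defect of compactness goes back to \cite{Li2}, and was developed for polymeric fluids by Lions and Masmoudi \cite{LM} and Masmoudi \cite{Ma}. Our logarithmic functional is in the spirit of Crippa and De Lellis \cite{CD}. In those works a density, or the Lebesgue measure, serves as reference measure. Here the density may concentrate or vanish, and we use the magnetic energy in its place. Finally, $\sigma(B)$ is the Hopf differential of the flux function, up to a constant factor. The steady equation is thus the Hopf--Laplace equation \cite{CIKO}. The splitting \eqref{local} also underlies the flow of Rupflin and Topping \cite{RT}, where the metric moves by the holomorphic part.

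Section \ref{sec3} contains two lemmas on the Stokes problem and on renormalization. Theorems \ref{th1} and \ref{th2} are proved in Section \ref{sec4}, and Theorems \ref{th3}--\ref{th5} in Section \ref{sec5}. The proofs of Lemma \ref{stokes} and Proposition \ref{pinch} are in the appendix.

\section{The Stokes problem and renormalization}\label{sec3}
\subsection{The operator $K$}
The following facts belong to the classical theory of the Riemann--Hilbert problem \cite{Ve}.

\begin{lemma}\label{stokes}
The space $Q$ is finite dimensional and contained in $C^\infty(\overline\Om)$. The map $S:V\to Q^\perp$ is an isomorphism. For all integers $k\ge0$ and all $2\le p<\infty$,
\begin{equation}\label{ell}
\|KA\|_{W^{k+1,p}}\le C_{k,p}\|A\|_{W^{k,p}},\qquad
\|\n KA\|_\infty\le C(1+\|A\|_\infty)\log\big(e+\|A\|_{W^{1,4}}\big).
\end{equation}
\end{lemma}

In particular $\cP$ extends to a bounded map from $L^1$ to $C^1(\overline\Om)$, the operator $K$ is compact on $L^2$, and $\|u\|_{H^1}\le C\|S(u)\|_2$ for $u\in V$.

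\subsection{A chain rule}
Let $u\in L^2(0,T;V)$, and let a subscript $\eta$ denote convolution in $x$ with a nonnegative mollifier of width $\eta$. We use the commutator lemma of DiPerna and Lions \cite{DL} (see also \cite[Lemma 2.3]{Li1}): if $f\in L^p((0,T)\times\Om)$ with $2\le p<\infty$, and $\frac1r=\frac1p+\frac12$, then
\begin{equation}\label{comm}
\dv(f_\eta u)-(\dv(fu))_\eta\to0\quad\mbox{in }L^r((0,T)\times\Om')\mbox{ for all }\Om'\Subset\Om.
\end{equation}
The boundary is handled as follows. Let $d$ be the distance to $\p\Om$, and let $\theta_k=\theta(kd)$, where $\theta$ is smooth and nondecreasing, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. Since $u\cdot\n d$ has zero trace, Hardy's inequality shows that $u\cdot\n d/d$ is square integrable near $\p\Om$. Hence
\begin{equation}\label{hardy}
u\cdot\n\theta_k\to0\quad\mbox{in }L^2((0,T)\times\Om).
\end{equation}

\begin{lemma}\label{chain}
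Let $u\in L^2(0,T;V)$, and let $B\in L^4((0,T)\times\Om)$ be weakly continuous in $\cH$ and satisfy \eqref{weak}. Let $F(t,x,B)$ be of class $C^1$ on $[0,T]\times\overline\Om\times\R^2$, with
$$|F|+|\n_{t,x}F|\le C(1+|B|^2),\qquad|\n_BF|\le C(1+|B|).$$
Then $t\mapsto\int_\Om F(t,x,B(t,x))\,dx$ is absolutely continuous, with derivative
$$\int_\Om\Big(\p_tF+u\cdot\n_xF+F\dv u+\n_BF\cdot(B\cdot\n u-B\dv u)\Big).$$
\end{lemma}

\noindent{\bf Proof:} Since $\dv B=0$, we have $\p_tB+\p_j(u_jB)=B\cdot\n u$ in $\Om$. By \eqref{comm}, $\p_tB_\eta+u\cdot\n B_\eta$ converges to $B\cdot\n u-B\dv u$ in $L^{4/3}((0,T)\times\Om')$.

Suppose first that $F$ has compact support in $x$, and apply the usual chain rule to $B_\eta$. As $\eta\to0$, the terms $\n_BF$ converge in $L^4$, and the terms $F$ and $\n_{t,x}F$ converge in $L^2$. Also $B_\eta(t)\to B(t)$ in $L^2(\Om')$ for every $t$. This gives the formula in integrated form. In the general case, apply it to $\theta_kF$ and use \eqref{hardy}, noting that $F(t,x,B)\in L^2$. \fin

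The choice $F=\varphi(t,x)|B|^2$ gives
\begin{equation}\label{loc2}
\p_t|B|^2+\dv(|B|^2u)=\sigma(B):S(u),
\end{equation}
with initial value $|B_0|^2$. The choice $F=|B|^2$ shows that $\|B(t)\|_2$ is continuous, so that $B\in C([0,T];L^2)$.

\section{Existence of solutions for large data}\label{sec4}
\subsection{Study of a truncated system}
Mollifying the velocity would destroy \eqref{local}. We truncate the stress instead:
$$
\p_tB+\n^\perp(u\wedge B)=0,\qquad u=KA,\qquad A=\frac{\sigma(B)}{1+\e|B|^2}.\leqno{(MR_\e)}
$$

\begin{proposition}\label{trunc}
Let $B_0\in\cH$ be smooth and $0<\e\le1$. Then $(MR_\e)$ has a global smooth solution, which stays in the orbit of $B_0$. If $\|B_0\|_2^2\le R$ and $\e\le\e_0(R,T)$, then for $0\le s\le t\le T$,
\begin{equation}\label{tb}
\cE(t)\le\cE(s)+C\e,\qquad\int_0^T\|A\|_2^2\le C,\qquad\int_0^T\|\sigma(B)-A\|_1\le C\e,\qquad\|u(t)\|_\infty\le C\e^{-3/4},
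\end{equation}
where $C$ depends only on $\Om$, $R$ and $T$.
\end{proposition}

\noindent{\bf Proof:}
\subsubsection*{1) First step, local existence}
This step also applies when $\e=0$. If $u$ is smooth and tangent to $\p\Om$, with flow $X$, the first equation is solved by $B(t)=X(t)_*B_0$. For $k\ge2$, Moser's product inequality gives
\begin{equation}\label{Hk}
\frac d{dt}\|B\|_{H^k}\le C\big(\|\n u\|_\infty\|B\|_{H^k}+\|B\|_\infty\|\n u\|_{H^k}\big).
\end{equation}
Moreover $\|KA(B)\|_{H^{k+1}}\le C(\|B\|_\infty)\|B\|_{H^k}$ by \eqref{ell}.

Start from $B^0=B_0$, and let $B^{j+1}$ be the field transported by $u^j=KA(B^j)$. The iterates are bounded in $H^2$ on a short interval. On a possibly shorter one they contract in $L^\infty(L^2)$, because
$$\|\delta u\cdot\n B\|_2+\|\,|B|\,|\n\delta u|\,\|_2\le C\|B\|_{H^2}\|\delta u\|_{H^1}\le C\|\delta B\|_2$$
for the differences $\delta u$, $\delta B$ of consecutive iterates. We obtain a unique local solution. By \eqref{Hk} it is smooth, and it continues as long as $\n u$ is bounded, since $B$ is then bounded as well.

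\subsubsection*{2) Second step, global existence}
We argue as Beale, Kato and Majda \cite{BKM}. Set $W=\n B/\sqrt{1+|B|^2}$. Differentiating the equation gives
$$|\p_tW+u\cdot\n W|\le C|\n u|\,|W|+C|\n^2u|.$$
We also have $|A|\le1/\e$ and $|\n A|\le C_\e|W|$. By \eqref{ell}, the function $y=e+\|W\|_4$ therefore satisfies
$$\|\n^2u\|_4\le C_\e y,\qquad\|\n u\|_\infty\le C_\e\log y.$$
Hence $y'\le C_\e\,y\log y$, and $\n u$ is bounded on bounded intervals.

\subsubsection*{3) Third step, uniform bounds}
Write $\sigma=\sigma(B)$, $\Phi=\cP A$ and $Y=\int_\Om\sigma:A$. We have
$$Y\ge\|A\|_2^2\ge\|\Phi\|_2^2,\qquad\|\sigma-A\|_1=\sqrt2\,\e Y,\qquad\|\Phi\|_\infty\le C\cE.$$
Since $S(u)=\Phi-A$, identity \eqref{loc2} yields
$$\cE'=-Y+\|\Phi\|_2^2+\int_\Om(\sigma-A):\Phi\le-(1-C\e\cE)Y+\|\Phi\|_2^2.$$
As long as $\cE\le R+1$, and for small $\e$, this implies both $\cE'\le C\e$ and $\cE'+Y/2\le C$. By continuity $\cE\le R+1$ on $[0,T]$ if $\e\le\e_0(R,T)$, and the first three bounds follow. Finally
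$$\|u\|_\infty\le C\|A\|_4\le C\|A\|_\infty^{3/4}\|A\|_1^{1/4}\le C\e^{-3/4}.$$ \fin

\subsection{Strong compactness}
The following statement is the core of the existence theory.

\begin{proposition}\label{compact}
Let $B_n$ be bounded in $C([0,T];\cH)$, with $B_n(0)\to B_0$ in $L^2$. Let $A_n$ be stresses bounded in $L^2((0,T)\times\Om)$, and set $u_n=KA_n$. Assume that:
\begin{enumerate}
\item[(a)] $(1+|u_n|)\,|\sigma(B_n)-A_n|\to0$ in $L^1((0,T)\times\Om)$;
\item[(b)] for each smooth stress $\varphi$, the functions $\int_\Om A_n:\varphi$ are bounded in $W^{1,1}(0,T)$;
\item[(c)] for each test field, $(B_n,u_n)$ satisfies \eqref{weak} with data $B_n(0)$, up to an error tending to $0$ uniformly in $t$;
\item[(d)] for each nonnegative test function in $C_c^\infty([0,T)\times\Om)$, the inequality
$$\p_t|B_n|^2+\dv(|B_n|^2u_n)\le\sigma(B_n):\cP A_n-|A_n|^2,$$
with initial value $|B_n(0)|^2$, holds up to an error tending to $0$;
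\item[(e)] $\|B_n(t)\|_2^2\le\|B_n(s)\|_2^2+o(1)$, uniformly for $s\le t$.
\end{enumerate}
Then a subsequence converges in $C([0,T];L^2)$ to a weak solution of $(MR)$ on $[0,T]$.
\end{proposition}

\noindent{\bf Proof:}
\subsubsection*{1) First step, weak limits}
We extract subsequences without relabelling. By (c) and Ascoli's theorem, $B_n(t)\rightharpoonup B(t)$ in $L^2$ uniformly in $t$, and $B$ is weakly continuous. Let $\Sigma$ and $E$ be the weak limits of $A_n$ and $\sqrt2|A_n|$ in $L^2((0,T)\times\Om)$. By (a) and \eqref{alg}, they are also the weak limits of $\sigma(B_n)$ and $|B_n|^2$ in $L^1$.

By (b), each function $\int_\Om A_n:\varphi$ converges strongly in $L^2(0,T)$. Therefore $\cP A_n\to\Phi=\cP\Sigma$ in $L^2(0,T;C(\overline\Om))$, and $\Phi$ is bounded. The compact operator $K$ is a norm limit of finite rank operators defined by smooth $\varphi$. Hence $u_n\to u=K\Sigma$ strongly in $L^2((0,T)\times\Om)$. It follows that $(B,u)$ satisfies \eqref{weak}, and by (a) that $|B_n|^2u_n\to Eu$ in the sense of distributions.

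Set $m=E-|B|^2$. Then $m$ and $\Sigma-\sigma(B)$ are the weak limits of $|B_n-B|^2$ and $\sigma(B_n-B)$. By \eqref{alg},
\begin{equation}\label{def}
0\le m\le E,\qquad|\Sigma-\sigma(B)|\le m,\qquad|\Sigma|\le E.
\end{equation}
In particular $B\in L^4$, so Lemma \ref{chain} applies to $(B,u)$.

Passing to the limit in (d), and using weak lower semicontinuity, we find
$$\p_tE+\dv(Eu)\le\Sigma:\Phi-|\Sigma|^2=\Sigma:S(u),$$
with initial value $|B_0|^2$. We use this in two ways: by dropping $-|\Sigma|^2$, and by subtracting \eqref{loc2}. With $\lambda=\|\Phi\|_{L^\infty}$, we get from \eqref{def}
\begin{equation}\label{two}
\p_tE+\dv(Eu)\le\lambda E,\qquad\p_tm+\dv(mu)\le|S(u)|\,m,
\end{equation}
and the second inequality holds with initial value $0$.

\subsubsection*{2) Second step, the defect $m$ vanishes}
For $\delta>0$, $\xi>0$ and $\zeta\ge0$, set
$$\Theta(\xi,\zeta)=\xi\log\Big(1+\frac\zeta{\delta\xi}\Big).$$
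This function is nondecreasing in each variable and homogeneous of degree one. It satisfies
$$\xi\Theta_\xi+\zeta\Theta_\zeta=\Theta,\qquad\zeta\Theta_\zeta\le\xi,\qquad\Theta\le\zeta/\delta,$$
and its gradient is bounded by some $C_\delta$ on $\{\zeta\le\xi\}$.

Fix $\kappa>0$ and set $f=E_\eta+\kappa$, $g=m_\eta$, so that $0\le g\le f$. Since $E$ and $m$ belong to $L^2$, \eqref{two} and \eqref{comm} give on $(0,T)\times\Om'$
$$\p_tf+\dv(fu)\le\lambda f+\kappa|\dv u|+r_\eta,\qquad\p_tg+\dv(gu)\le(|S(u)|m)_\eta+r'_\eta,$$
where $r_\eta$ and $r'_\eta$ tend to $0$ in $L^1$.

The functions $f$ and $g$ are smooth in $x$. For almost every $x$, each of them is the sum of an absolutely continuous function of $t$ and a nonincreasing one, and $g(0^+)=0$. As $\Theta$ is nondecreasing in each variable, the chain rule holds as an inequality. As $\Theta$ is homogeneous, it produces no extra term in $\dv u$:
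$$\p_t\Theta(f,g)+\dv(\Theta(f,g)u)\le\Theta_\xi\big(\lambda f+\kappa|\dv u|+r_\eta\big)+\Theta_\zeta\big((|S(u)|m)_\eta+r'_\eta\big).$$
Let $\eta\to0$. The function $Z=\Theta(E+\kappa,m)$ satisfies, with initial value $0$,
$$\p_tZ+\dv(Zu)\le\lambda Z+C_\delta\kappa|\dv u|+|S(u)|(E+\kappa).$$
Since $0\le Z\le m/\delta\in L^2$, \eqref{hardy} allows us to integrate over $\Om$. Gronwall's lemma, followed by Fatou's lemma as $\kappa\to0$, gives
$$\iint_{\{E>0\}}E\log\Big(1+\frac m{\delta E}\Big)\,dx\,dt\le Te^{\lambda T}\int_0^T\!\!\int_\Om|S(u)|\,E.$$
The right-hand side is finite and does not depend on $\delta$. Letting $\delta\to0$, we see that $m=0$ almost everywhere on $\{E>0\}$. By \eqref{def}, $m=0$ almost everywhere.

\subsubsection*{3) Third step, conclusion}
Thus $B_n\to B$ in $L^2((0,T)\times\Om)$ and $\Sigma=\sigma(B)$, so $B$ is a weak solution. We may assume that $\|B_n(s)\|_2\to\|B(s)\|_2$ for almost every $s$, and this also holds at $s=0$. Let $t_n\to t$. By (e) and the continuity of $\|B(\cdot)\|_2$, we have $\limsup\|B_n(t_n)\|_2\le\|B(t)\|_2$. Together with weak convergence this gives $B_n(t_n)\to B(t)$ in $L^2$. The convergence is therefore uniform in time. \fin

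\subsection{Global existence without resistivity}
{\bf Proof of Theorem \ref{th1}:}
\subsubsection*{1) Existence}
Choose smooth fields of $\cH$ converging to $B_0$, all equal to $B_0$ if the latter is smooth. Solve $(MR_{\e_n})$ with these data, where $\e_n\to0$. The bounds \eqref{tb} give (e), and show that the quantity in (a) is $O(\e_n^{1/4})$. Property (c) holds without error, and (d) follows from \eqref{loc2} because $\sigma:A\ge|A|^2$.

We have $|B|\,|\n_BA|\le C|A|$ uniformly in $\e$. Lemma \ref{chain} with $F=A(B):\varphi$ then gives
\begin{equation}\label{dt}
\Big|\frac d{dt}\int_\Om A:\varphi\Big|\le C_\varphi\|A\|_2\|u\|_{H^1}\le C_\varphi\|A\|_2^2,
\end{equation}
whence (b). Proposition \ref{compact} and a diagonal extraction in $T$ produce a global weak solution. If $B_0$ is smooth, each $B_n(t)$ is in its orbit, so $B(t)\in\cA(B_0)$.

\subsubsection*{2) Energy equality and compactness}
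Let $B$ be any weak solution. Its continuity was proved after Lemma \ref{chain}. The same lemma with $F=|B|^2$ gives $\cE'=\int\sigma(B):S(u)=-\|S(u)\|_2^2$, which is \eqref{energy}. It follows that
\begin{equation}\label{L4}
\|\sigma(B)\|_2^2=\|S(u)\|_2^2+\|\Phi\|_2^2\le\|S(u)\|_2^2+C\cE(0)^2.
\end{equation}
By \eqref{energy}, \eqref{loc2}, \eqref{L4} and \eqref{dt}, a sequence of weak solutions with convergent data satisfies the assumptions of Proposition \ref{compact} with $A_n=\sigma(B_n)$. This proves the third assertion.

\subsubsection*{3) Weak-strong uniqueness}
Let $(\widetilde B,\widetilde u)$ be a smooth solution on $[0,T]$, and set $b=B-\widetilde B$, $v=u-\widetilde u$. Lemma \ref{chain} with $F=|B-\widetilde B(t,x)|^2$ gives
$$\frac d{dt}\|b\|_2^2=\int_\Om\sigma(b):\big(S(\widetilde u)+S(v)\big)+2\int_\Om b\cdot\big(\widetilde B\cdot\n v-\widetilde B\dv v-v\cdot\n\widetilde B\big).$$
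We have $\sigma(b)=\sigma(B)-\sigma(\widetilde B)+O(|b|)$ and $\int(\sigma(B)-\sigma(\widetilde B)):S(v)=-\|S(v)\|_2^2$. The right-hand side is thus at most
$$-\|S(v)\|_2^2+C\|b\|_2\|S(v)\|_2+C\|b\|_2^2\le C\|b\|_2^2.$$
Hence $b=0$ if $b(0)=0$. \fin

\subsection{The vanishing resistivity limit}
{\bf Proof of Theorem \ref{th2}:} The system is semilinear parabolic, so it has a local smooth solution. This solution satisfies
\begin{equation}\label{res}
\p_t|B|^2+\dv(|B|^2u)=\sigma(B):S(u)+\nu\Delta|B|^2-2\nu|\n B|^2,
\end{equation}
and therefore
\begin{equation}\label{res2}
\cE(t)+\int_0^t\big(\|S(u)\|_2^2+2\nu\|\n B\|_2^2\big)=\cE(0).
\end{equation}
By \eqref{L4}, $B$ is bounded in $L^4((0,T)\times\T^2)$ uniformly in $\nu$.

We have $\|\n u\|_2\le C\|B\|_4^2$ and $\|\n^2u\|_2\le C\|B\|_4\|\n B\|_4$. With Ladyzhenskaya's inequality we obtain
$$\frac d{dt}\|\n B\|_2^2+2\nu\|\n^2B\|_2^2\le C\|B\|_4^2\|\n B\|_4^2\le C\|B\|_4^2\|\n B\|_2\|\n^2B\|_2.$$
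By Gronwall's lemma, $B\in L^2(0,T;H^2)$. Then $\|\n u\|_\infty+\|B\|_\infty^2\le C\|B\|_{H^2}^2$ is integrable in time. Estimate \eqref{Hk} remains valid with diffusion, and shows that the solution is global.

We now apply Proposition \ref{compact} with $A_n=\sigma(B_n)$. The errors in (c) and (d) are $O(\nu)$, and (e) follows from \eqref{res2}. In \eqref{dt} the diffusion adds at most $C_\varphi\nu\|B\|_{H^1}^2$, which is bounded in $L^1(0,T)$. This gives the convergence to a weak solution $B$.

Along the subsequence, \eqref{res2} and weak lower semicontinuity yield
$$\limsup\,2\nu\int_0^T\|\n B^\nu\|_2^2\le\|B_0\|_2^2-\|B(T)\|_2^2-\int_0^T\|S(u)\|_2^2=0,$$
by the energy equality for $B$. Since the sequence $\nu\to0$ was arbitrary, the proof is complete. \fin

\section{Behavior for large times}\label{sec5}
Throughout this section $\Phi(t)=\cP\sigma(B(t))$ and $D(t)=\|S(u(t))\|_2^2$. By \eqref{energy}, $D\in L^1(\R_+)$. Constants may depend on $\cE(0)$.

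\subsection{Relaxation of the stress}
{\bf Proof of Theorem \ref{th3}:} For $t\ge1$, set $\omega^2=\int_{t-1}^tD$. Choose $s\in[t-1,t]$ at which \eqref{local} holds and $D(s)\le\omega^2$. We apply Lemma \ref{chain} on $[s,t]$ to
$$F(x,B)=\big(\delta^2+|\sigma(B)-\Phi(s,x)|^2\big)^{1/2}.$$
The growth conditions hold uniformly in $s$ and in $\delta\le1$. Letting $\delta\to0$ and using \eqref{L4}, we get
$$\|\sigma(B(t))-\Phi(s)\|_1\le\|S(u(s))\|_1+C\int_s^t\big\|1+|B|^2\big\|_2\|u\|_{H^1}\le C\omega(1+\omega).$$
Applying $\cP$ gives the same bound for $\|\Phi(t)-\Phi(s)\|_1$. Since $\omega\to0$, and since $\Phi(t)$ is bounded in the finite dimensional space $Q$, the first assertion follows.

Suppose now that $J(t_k)$ is bounded in the space of measures. Since $\dv B=0$, the sequence $B(t_k)$ is relatively compact in $L^1_{loc}(\Om)$. Along a subsequence it converges almost everywhere to some $B_\infty$, while $\sigma(B(t_k))\to\Phi_\infty$ in $L^1$. By \eqref{alg}, the convergence of $B(t_k)$ holds in $L^2$, and $\sigma(B_\infty)=\Phi_\infty$. Thus $K\sigma(B_\infty)=0$, and $B_\infty$ is a bounded steady solution.

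The function $q=(B_{\infty,1}-iB_{\infty,2})^2$ is holomorphic. Near a point where $q\ne0$, choose a conformal coordinate $y=y_1+iy_2$ with $(y')^2=q$. Then $B_\infty=s\n y_1$ with $s=\pm1$. The condition $\dv B_\infty=0$ means that $s$ depends only on $y_2$, and then
$$\curl B_\infty=-|q|\,s'(y_2).$$
As $\curl B_\infty$ is a measure, $s$ has locally finitely many jumps. These occur on level curves of $y_2$, which are analytic field lines. \fin

\subsection{Formation of current sheets}
{\bf Proof of Theorem \ref{th5}:} Let $\Phi_\infty=\sigma(b)$ be a limit stress, the field $b$ being defined up to sign at each point. Since $B(t_k)\in\cA(B_0)$, there are fields $B^k$ in the orbit of $B_0$ such that $B^k\otimes B^k\to b\otimes b$ in $L^1$. For every vector $v$,
\begin{equation}\label{root}
\big|\,|B^k\wedge v|-|b\wedge v|\,\big|\le|v|\,|B^k\otimes B^k-b\otimes b|^{1/2}.
\end{equation}
A curve $c\in\gamma$ is the central curve of an immersed strip $\Gamma(\tau,y)$, $|y|\le r_0$, all of whose curves $\Gamma(\cdot,y)$ belong to $\gamma$. For $0<r\le r_0$,
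$$h_\gamma(B_0)=h_\gamma(B^k)\le\frac1{2r}\int_{-r}^r\int|B^k(\Gamma)\wedge\p_\tau\Gamma|\,d\tau\,dy.$$
Composition with $\Gamma$ is bounded on $L^1$, so \eqref{root} allows us to let $k\to\infty$. We then let $r\to0$, using the continuity of $b\otimes b$, and take the infimum over $c$. This gives $h_\gamma(B_0)\le h_\gamma(\Phi_\infty)$.

Assume $(S)$, and let $B_\infty$ be a strong limit point whose current has finite total variation. Then $\sigma(B_\infty)$ is a limit stress, and the last part of the preceding proof describes $B_\infty$. Suppose that there is no sheet. Then $B_\infty$ is bounded and curl free outside a discrete set, hence curl free in $\Om$. Taking curl free test fields in \eqref{weak}, we see that the potential part of $B(t)$ is constant in time. Thus $B_\infty=H$, and $h_\gamma(H)\ge h_\gamma(B_0)$ for all $\gamma$. This contradicts $(S)$.

Finally, suppose that some sequence $J(t_k)$ is uniformly integrable. Theorem \ref{th3} provides a strong limit point $B_\infty$, and $\curl B_\infty\in L^1$ by the Dunford--Pettis theorem. So $B_\infty$ has no sheet, which we have just excluded. Bounded subsets of $L^p$ are uniformly integrable when $p>1$, whence the last assertion. \fin

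\subsection{Convergence in the periodic case}
{\bf Proof of Theorem \ref{th4}:} The point is that the electric field $u\wedge B$ is integrable in time, although the energy only bounds $u$ in $L^2(\R_+;H^1)$.

\subsubsection*{1) First step, convergence of the stress}
Here $\Phi(t)$ is the mean value of $\sigma(B(t))$. Write $\Phi(t)=\sigma(b(t))$, with $b(t)\in\R^2$ defined up to sign, and set
$$M=B\otimes B,\qquad N=b\otimes b,\qquad N^\perp=b^\perp\otimes b^\perp,\qquad R=M-N.$$
By \eqref{alg}, $N$ and $N^\perp$ are Lipschitz functions of $\Phi$. By \eqref{alg} and \eqref{local}, $|R|\le\sqrt2|S(u)|$.

Lemma \ref{chain} gives $\p_tM+\p_j(u_jM)=\n u\,M+M\n u^T-M\dv u$. Since $N$ does not depend on $x$, this reads
\begin{equation}\label{M}
\p_tM=\big(\n u\,N+N\n u^T-2N\dv u\big)+G-\p_j(u_jR),
\end{equation}
where $G=\n u\,R+R\n u^T-R\dv u$. The last two terms are quadratic:
$$\|G\|_1+\|\,|u|\,|R|\,\|_{3/2}\le C\|R\|_2\big(\|\n u\|_2+\|u\|_6\big)\le CD.$$
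The bracket in \eqref{M} has zero mean, so $|\Phi'|\le CD$. Hence $\Phi(t)$ converges to some $\sigma(b_\infty)$. By Theorem \ref{th3}, $M(t)\to b_\infty\otimes b_\infty$ in $L^1$. If $b_\infty=0$, then $B(t)\to0$ in $L^2$ and there is nothing more to prove. We now assume $b_\infty\ne0$.

\subsubsection*{2) Second step, damping of the transverse velocity}
We have $u=(-\Delta)^{-1}\dv\sigma(B)$. The operator $\n\Delta^{-1}$ maps $L^1$ into $L^{3/2}$, so $u$ is bounded in $L^\infty(\R_+;L^{3/2})$.

At a fixed time, take axes in which $N=|b|^2e_1\otimes e_1$. The traceless part of the bracket in \eqref{M} is
$$|b|^2\begin{pmatrix}-\p_2u_2&\p_1u_2\\ \p_1u_2&\p_2u_2\end{pmatrix},$$
whose divergence is $|b|^2(0,\Delta u_2)=N^\perp\Delta u$. Apply $(-\Delta)^{-1}\dv$ to the traceless part of \eqref{M}. Since $\n^2\Delta^{-1}$ is bounded on $L^{3/2}$, we obtain
$$\p_tu=-N^\perp u+r,\qquad\|r\|_{3/2}\le CD.$$
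As $(N^\perp)^2=|b|^2N^\perp$, the field $w=N^\perp u$ satisfies
$$\p_tw+|b|^2w=N^\perp r+(N^\perp)'u\in L^1(\R_+;L^{3/2}).$$
For $t\ge t_0$ we have $|b(t)|\ge|b_\infty|/2$. Hence $w\in L^1(t_0,\infty;L^{3/2})$.

\subsubsection*{3) Third step, convergence of the field}
We have
$$|B-b|\,|B+b|=\sqrt2\,|\sigma(B)-\sigma(b)|=\sqrt2\,|S(u)|,\qquad\max_\pm|B\pm b|\ge|b|.$$
Since $|w|=|b|\,|u\wedge b|$, it follows that
$$|u\wedge B|\le|u\wedge b|+|u|\min_\pm|B\pm b|\le\frac{|w|+\sqrt2\,|u|\,|S(u)|}{|b|}.$$
Thus $u\wedge B\in L^1((t_0,\infty)\times\T^2)$. By \eqref{weak}, $B(t)$ has a weak limit $B_\infty$ in $L^2$.

By the first step, $B(t)\wedge b_\infty\to0$ and $|B(t)|\to|b_\infty|$ in $L^2$. Hence $B_\infty=s\,b_\infty$ with $|s|\le1$, and $\dv B_\infty=0$ gives $b_\infty\cdot\n s=0$.

If the total variation of $J(t)$ does not tend to infinity, Theorem \ref{th3} gives a sequence $B(t_k)$ which converges strongly. Then $\cE(t)\to\|B_\infty\|_2^2$, because $\cE$ is monotone. So $B(t)\to B_\infty$ strongly. \fin

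\section{Appendix}
{\bf Proof of Lemma \ref{stokes}:} Identify $u$ with $u_1+iu_2$, so that $2\bar\p u=S_{11}+iS_{12}$. Near a point of $\p\Om$, choose a conformal chart $\phi$ onto a half disc, smooth up to the boundary. The field $w=(\phi'u)\circ\phi^{-1}$ is real on the real axis, and $\bar\p w$ is a smooth multiple of $(\bar\p u)\circ\phi^{-1}$. Extend it by $w(\bar z)=\overline{w(z)}$.

The Beurling transform, which maps $\bar\p w$ to $\p w$, has norm at most $Cp$ on $L^p$ for $p\ge2$. With a partition of unity, we find that if $u\in V$ and $S(u)\in L^p$, then $u\in W^{1,p}$ and
\begin{equation}\label{cz}
\|u\|_{W^{1,p}}\le Cp\big(\|S(u)\|_p+\|u\|_p\big).
\end{equation}
Higher derivatives are estimated by differentiating tangentially, and then using the equation to recover the normal derivatives. On the torus no reflection is needed.

By \eqref{cz} with $p=2$, the map $S$ has closed range. An element of its kernel is a holomorphic vector field tangent to $\p\Om$. If it were not identically zero, the argument principle would show that its number of zeros, those on $\p\Om$ being counted with weight one half, is $2$ minus the number of boundary components. This number is negative, so $S$ is injective. On the torus a holomorphic field is constant, so $S$ is injective on $V$ there too. Hence $S:V\to Q^\perp$ is an isomorphism.

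Let $A\in Q$ and $q=A_{11}-iA_{12}$. Then ${\rm Re}\int q\,\bar\p v=0$ for all $v\in V$. In a boundary chart, this says that $(q/\phi'^2)\circ\phi^{-1}$, extended by the same reflection, is weakly holomorphic in the whole disc. Therefore $A$ is smooth up to the boundary and $\|A\|_{C^1}\le C\|A\|_2$. The unit ball of $Q$ is compact, so $Q$ has finite dimension. The first estimate of \eqref{ell} follows.

Let $u=KA$. Since $\|u\|_\infty\le C\|A\|_4$, \eqref{cz} gives $\|\n u\|_p\le Cp\|A\|_\infty$ for $p\ge4$. By Morrey's inequality, for $0<r\le r_0(\Om)$,
$$\|\n u\|_\infty\le Cr^{-2/p}\|\n u\|_p+Cr^{1/2}\|\n u\|_{W^{1,4}}.$$
The choice $r=r_0(e+\|A\|_{W^{1,4}})^{-2}$ and $p=4\log(e+\|A\|_{W^{1,4}})$ gives the second estimate of \eqref{ell}. \fin

\noindent{\bf Proof of Proposition \ref{pinch}:} Let $r_1$ be the radius of the disc. If $B=\beta(r)e_\theta$ is smooth and supported in the disc, the field
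$$u=-\Big(r\int_r^{r_1}\frac{\beta(s)^2}{2s}\,ds\Big)e_r,$$
extended by zero, belongs to $V$ and satisfies $S(u)=-\sigma(B)$. Hence $u=K\sigma(B)$. The iteration used in Proposition \ref{trunc} therefore preserves this form, and so does the smooth solution.

Suppose that the solution is smooth on $[0,T]$. Let $r(t,a)$ be the radius of the particle which starts at radius $a>0$, and set $z=-\log r$. This function is nondecreasing in $t$ and decreasing in $a$. Conservation of flux reads $\beta(t,r)\p_ar=\beta_0(a)$, and the formula for $u$ then gives
$$\p_t\big((\p_az)^2\big)=\beta_0(a)^2e^{2z}.$$
Choose an interval $[a_*,a_*+l]\subset(0,r_1)$ on which $|\beta_0|\ge c>0$. Set
$$a_j=a_*+2^{-j}l,\qquad t_j=(1-2^{-j})T,\qquad z_j=z(t_j,a_j).$$
On $[t_j,t_{j+1}]\times[a_{j+1},a_j]$ we have $z\ge z_j$. Integrating first in $t$ and then in $a$, we obtain
$$z_{j+1}\ge z_j+c\,l\sqrt T\,2^{-3(j+1)/2}e^{z_j}.$$
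The number $z_0=-\log(a_*+l)$ does not depend on $T$. If $c\,l\sqrt T\,2^{-3/2}e^{z_0}\ge2$, then $z_j\ge z_0+2j$ by induction, because $e^2>2^{3/2}$. This contradicts $z_j\le z(T,a_*)<\infty$. The lifespan is therefore finite. \fin

\end{document}
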